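\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\grpd}{\mathcal G}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\class}{\mathfrak E}
\newcommand{\Jalg}{J_{\mathrm{alg}}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
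\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Density of algebraic singular functions]{Algebraic singular functions are dense for amenable groupoids with abelian-by-locally finite-by-solvable isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular ideal of a second countable amenable \'etale groupoid $\grpd$ is the closure of its intersection with $\mathcal C_c(\grpd)$ whenever the isotropy groups are locally abelian-by-(locally finite)-by-(virtually solvable). This covers every elementary amenable group of finite Hirsch length, every extension of such a group with abelian kernel, and every solvable group. For these groups, weak containment in a quasi-regular representation is decided by the group ring. We also show that amenability of $\grpd$ cannot be dropped, even if all isotropy groups have order at most two.
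\end{abstract}

\maketitle

\section{Introduction}

The reduced $C^*$-algebra of a non-Hausdorff \'etale groupoid $\grpd$ may contain nonzero functions whose support has empty interior. They form the \emph{singular ideal} $J$, which obstructs the usual simplicity criteria \cite{CEPSS}. The part of $J$ that one can compute with is $\Jalg\coloneqq J\cap\mathcal C_c(\grpd)$. Its vanishing is characterized in \cite{BGHL,Hume25}, and a dense subspace of it is described explicitly in \cite{GH}. One therefore wants to know when $\Jalg$ determines $J$.

Mart\'inez and Szak\'acs \cite{MS} showed that $\Jalg$ need not be dense in $J$. Their examples are non-amenable, and they asked what happens in the amenable case; see also \cite[Question 1]{GH}.
\begin{enumerate}
\item[Q.] Is $\Jalg$ dense in $J$ whenever $\grpd$ is amenable?
\end{enumerate}
Gonzales and Hume \cite{GH} reduced Q to a problem on quasi-regular representations of the isotropy groups. They solved that problem for finite-by-nilpotent groups, and also when the subgroups involved are all finite, all of finite index, or all normal. In particular, Q has a positive answer for second countable bundles of groups.

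Let $\class$ be the class of groups in which every finitely generated subgroup $H$ has normal subgroups $T\le N$ such that
\begin{equation}\label{eq:class}
T\text{ is abelian},\qquad N/T\text{ is locally finite},\qquad H/N\text{ is virtually solvable}.
\end{equation}
This class is closed under taking subgroups. It contains all solvable groups, all amenable linear groups \cite{Tits}, and all elementary amenable groups of finite Hirsch length, since these are (locally finite)-by-(virtually solvable) \cite{HL}. Examples that are not virtually solvable include $A_5\wr\ZZ$, the Houghton groups $H_n$ for $n\ge2$, and the wreath products $\ZZ\wr H_n$.

\begin{maintheorem}
Let $\grpd$ be a second countable amenable \'etale groupoid. Suppose that, for every unit $x$, the subgroup of $x\grpd x$ generated by $\overline{\grpd^{(0)}}\cap x\grpd x$ belongs to $\class$. Then $\Jalg$ is dense in $J$. If $\grpd$ is ample, then the singular functions in the Steinberg algebra are already dense in $J$.
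\end{maintheorem}

The theorem comes from a statement about groups, Theorem~\ref{thm:groups}. This also shows that two quasi-regular representations of a countable group in $\class$ are weakly equivalent exactly when they have the same annihilator in the group ring (Corollary~\ref{cor:quasi}). The weak equivalence problem was studied by Bekka and Kalantar \cite{BK}, and Hume \cite{Hume26} asks for its solution for amenable groups.

The examples of \cite{MS} have non-amenable isotropy, so one might hope that a condition on the isotropy alone ensures density. In Section~\ref{sec:example} we show that it does not: density fails for a groupoid whose isotropy groups have order at most two.

We do not settle Q. It remains open for general amenable isotropy, and our proof does not reach all elementary amenable groups; see Remark~\ref{rem:limit}.

\section{Preliminaries}

Groups are countable and discrete, and representations are unitary. Apart from the direct sums $\pi_\CX$ below, they act on separable Hilbert spaces. We write $\rho\prec\pi$ for weak containment, that is, $\norm{\rho(f)}\le\norm{\pi(f)}$ for all $f$ in the group ring.

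\subsection{Families of subgroups}

A \emph{family} in a group $\Gamma$ is a conjugation-invariant set $\CX$ of subgroups that is closed in $\{0,1\}^\Gamma$. Put
\[
\pi_\CX\coloneqq\bigoplus_{X\in\CX}\lambda_{\Gamma/X},\qquad
\norm f_\CX\coloneqq\norm{\pi_\CX(f)},\qquad
\Ann(\CX)\coloneqq\CC\Gamma\cap\ker\pi_\CX,
\]
with $\Ann(\emptyset)=\CC\Gamma$. Let $\delta_X\in\ell^2(\Gamma/X)$ be the basis vector of the trivial coset. Whether $f\delta_X=0$ depends only on which of the elements $g^{-1}h$, for $g,h\in\supp f$, lie in $X$. Hence
\[
\CS(f)\coloneqq\{X\in\CX:f\delta_X\ne0\}
\]
is compact and open in $\CX$. For a point $\omega\in\Gamma/X$, we have $f\delta_\omega\neq0$ if and only if the stabilizer of $\omega$ lies in $\CS(f)$.

For $H\le\Gamma$, the set $\CX|_H\coloneqq\{X\cap H:X\in\CX\}$ is a family in $H$. Decomposing into $H$-orbits shows that $\pi_\CX|_H$ and $\pi_{\CX|_H}$ define the same seminorm on $\CC H$. In particular, $\Ann(\CX|_H)=\Ann(\CX)\cap\CC H$.

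Given a $^*$-ideal $I\subseteq\CC\Gamma$ and a representation $\rho$ on $\CH$, let $\rho^I$ be the subrepresentation on $\overline{\rho(I)\CH}$. Nondegenerate representations of a closed ideal extend uniquely to the ambient $C^*$-algebra, so
\begin{equation}\label{eq:ideal}
\rho^I\prec\pi_\CX\iff\norm{\rho(f)}\le\norm f_\CX\text{ for all }f\in I.
\end{equation}

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be amenable, and let $N\normal\Gamma$ contain every member of $\CX$. Then $\Ann(\CX)=\CC\Gamma\cdot\Ann(\CX|_N)$. Moreover, $\rho|_N\prec\pi_\CX|_N$ implies $\rho\prec\pi_\CX$.
\end{lemma}
\begin{proof}
The parts of $f$ supported on different cosets of $N$ send $\delta_X$ to disjointly supported vectors. This gives the first assertion. For the second, amenability and continuity of induction give
\[
\rho\prec\rho\otimes\lambda_{\Gamma/N}\cong\Ind_N^\Gamma(\rho|_N)\prec\Ind_N^\Gamma(\pi_\CX|_N)\cong\pi_\CX\otimes\lambda_{\Gamma/N}.
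\]
The last representation is a multiple of $\pi_\CX$, because every $X\in\CX$ acts trivially on $\Gamma/N$.
\end{proof}

We shall shrink families, both for the whole group ring and for certain subalgebras. Let $K\le\Gamma$, and let $\CC K\subseteq D\subseteq\CC\Gamma$ be a $^*$-subalgebra with $D\delta_X\subseteq\CC K\delta_X$ for all $X\in\CX$. For a closed $K$-invariant set $\CY\subseteq\CX$, put
\[
\Ann_D(\CY)\coloneqq\{d\in D:\CS(d)\cap\CY=\emptyset\}.
\]
This is the kernel of the $^*$-representation of $D$ on $\bigoplus_{X\in\CY}\ell^2(KX/X)$.

\begin{lemma}\label{lem:minimal}
Let $\sigma$ be an irreducible $^*$-representation of $D$ that kills $\Ann_D(\CX)$. There is $X\in\CX$ such that, if $\CY$ is the closure of its $K$-orbit, then
\begin{enumerate}
\item $\sigma$ kills $\Ann_D(\CY)$, which is the annihilator of $\ell^2(KX/X)$ in $D$;
\item $\sigma$ does not kill $\Ann_D(\CY')$ for any closed $K$-invariant set $\CY'\subsetneq\CY$.
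\end{enumerate}
\end{lemma}
\begin{proof}
Since each $\CS(d)$ is compact, $\Ann_D(\bigcap_i\CY_i)=\bigcup_i\Ann_D(\CY_i)$ for every chain $(\CY_i)$. By Zorn's lemma there is a minimal closed $K$-invariant set $\CY$ with $\sigma(\Ann_D(\CY))=0$, and it is nonempty. If $\CY=\CY_1\cup\CY_2$ with both sets closed and invariant, then $\sigma$ kills $\Ann_D(\CY_1)\Ann_D(\CY_2)$, and hence one of the factors. Thus any two nonempty invariant open subsets of $\CY$ meet, and Baire's theorem provides a dense orbit. The description of $\Ann_D(\CY)$ in (1) holds because each $\CS(d)$ is open.
\end{proof}

\subsection{From groupoids to groups}

Unit spaces are locally compact and Hausdorff. As in \cite{MS}, $\mathcal C_c(\grpd)$ is the span of the functions that are continuous and compactly supported on an open bisection and zero elsewhere. We use the following result, which builds on \cite{Hume25}.

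\begin{theorem}[{\cite[Theorems B and 6.3]{GH}}]\label{thm:GH}
Let $\grpd$ be a second countable amenable \'etale groupoid. For each unit $x$ there is a family $\CX(x)$ in the amenable group $x\grpd x$, whose members are contained in $\overline{\grpd^{(0)}}$, with the following property. The ideal $\Jalg$ is dense in $J$ if and only if $\Ann(\CX(x))$ is dense in $\ker\pi_{\CX(x)}\subseteq C^*(x\grpd x)$ for every $x$. If $\grpd$ is ample, the singular functions in the Steinberg algebra are dense in $\Jalg$.
\end{theorem}

\subsection{Homogeneous representations}

Following Effros \cite{Effros}, we call a representation $\rho$ \emph{homogeneous on a subgroup} $M$ if every closed ideal of $C^*(M)$ acts either as zero or nondegenerately. In that case $\rho(C^*(M))$ is prime, so it consists of scalars if $M$ is abelian. A factor representation of $M$ is homogeneous on $M$. Homogeneity passes to multiples and to subrepresentations.

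It also passes to almost every fibre of a direct integral decomposition of $\rho|_M$. To see this, let $b$ run through a countable dense set of positive elements of $C^*(M)$, and let $\varepsilon$ run through the positive rationals. Every closed ideal is generated by those elements $(b-\varepsilon)_+$ that it contains. The ideal generated by one such element has support projection $0$ or $1$ in $\rho$. Hence it has the same support projection in almost every fibre.

\subsection{Integrality of matrices}

We need the theorem of Par\'e and Schelter \cite{PS}, in the twisted form of \cite{LP}. We include its proof in order to record the degrees of the coefficients.

Let $R$ be a unital ring with automorphisms $\alpha_1,\dots,\alpha_n$, and put $\hat r\coloneqq\diag(\alpha_1(r),\dots,\alpha_n(r))$ for $r\in R$. A \emph{twisted entry} of $A\in M_n(R)$ is the image of an entry of $A$ under a word in the $\alpha_i^{\pm1}$. A \emph{monic expression of degree $m$} is a finite sum
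\begin{equation}\label{eq:monic}
A^m+\sum\pm\,\hat r_0A\hat r_1\cdots A\hat r_j,\qquad 0\le j<m,
\end{equation}
in which every $r_i$ is a possibly empty product of twisted entries, and each summand contains $m-j$ twisted entries altogether.

\begin{lemma}\label{lem:PS}
There is a monic expression, whose shape depends only on $n$, that vanishes for every $A\in M_n(R)$.
\end{lemma}
\begin{proof}
For $n=1$ take $A-\widehat{\alpha_1^{-1}(A)}$. Suppose $w$ is such an expression for $n-1$, of degree $m$. Write $A=\left(\begin{smallmatrix}A'&b\\c&d\end{smallmatrix}\right)$ with $d\in R$, and let $\epsilon$ be the last basis column. Then $A-\widehat{\alpha_n^{-1}(d)}$ sends $\epsilon$ to $(b,0)$. If $Q\epsilon=(u,0)$, then
\[
\hat rQ\epsilon=(\hat r'u,0)\qquad\text{and}\qquad
\bigl(AQ-\widehat{\alpha_n^{-1}(cu)}\bigr)\epsilon=(A'u,0),
\]
where $\hat r'$ is the upper left block of $\hat r$. Apply these two operations along each monomial of $w$ and add the results. This produces a monic expression $U$ in $A$, of degree $m+1$, with $U\epsilon=(w(A')b,0)=0$.

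Thus $U=\left(\begin{smallmatrix}U'&0\\ *&0\end{smallmatrix}\right)$. Let $w(U)$ be the expression $w$ evaluated at $U$, with coefficients formed from the entries of $U'$. It is block lower triangular with upper left block $w(U')=0$. Hence $Uw(U)=0$. The entries of $U$ are homogeneous of degree $m+1$ in the twisted entries of $A$, so $Uw(U)$ expands to a monic expression in $A$ of degree $(m+1)^2$.
\end{proof}

\section{The strategy}\label{sec:strategy}

Our goal is the following statement about groups.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be amenable, and let $\CX$ be a family whose members generate a subgroup in $\class$. Then every representation of $\Gamma$ that kills $\Ann(\CX)$ is weakly contained in $\pi_\CX$.
\end{theorem}

Applied to a faithful representation of $C^*(\Gamma)/\overline{\Ann(\CX)}$, this shows that $\Ann(\CX)$ is dense in $\ker\pi_\CX$. The Main Theorem then follows from Theorem~\ref{thm:GH}. There is also the following consequence.

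\begin{corollary}\label{cor:quasi}
Let $\Gamma\in\class$ and $X\le\Gamma$. A representation $\rho$ is weakly contained in $\lambda_{\Gamma/X}$ if and only if it kills $\CC\Gamma\cap\ker\lambda_{\Gamma/X}$. This is the case whenever $\rho$ has a cyclic $X$-fixed vector.
\end{corollary}
\begin{proof}
Let $\CX$ be the closure of the conjugacy class of $X$. Then $\pi_\CX$ is weakly equivalent to $\lambda_{\Gamma/X}$ by \cite[Proposition 3.3]{BK}, so Theorem~\ref{thm:groups} applies. A cyclic $X$-fixed vector $\xi$ defines a module map $\delta_{gX}\mapsto\rho(g)\xi$ on $\CC[\Gamma/X]$ with dense range, which gives the last assertion.
\end{proof}

By Lemma~\ref{lem:normal}, it suffices to prove Theorem~\ref{thm:groups} for the normal subgroup generated by the members of $\CX$. An inequality of norms can be checked on finitely generated subgroups. We may therefore assume that $\Gamma$ has a chain of normal subgroups
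\begin{equation}\label{eq:series}
N_0\le N_1\le\dots\le N_\ell=\Gamma,\qquad \ell\ge1,
\end{equation}
where $N_0$ is abelian, $N_1/N_0$ is locally finite, and $N_j/N_{j-1}$ is abelian or finite for $j\ge2$. Every subgroup of $\Gamma$ inherits such a chain by intersection. The proof has three steps.

\smallskip
\textbf{Step 1: making the representation homogeneous.} In Section~\ref{sec:homogeneous} we pass to subgroups so that $\rho$ becomes homogeneous on every $N_j$. It then suffices to prove the following statement for $j=\ell$ and $\CX_0=\emptyset$.

\begin{enumerate}
\item[$(\mathrm P_j)$] \emph{Let $N_j\le\Lambda\le\Gamma$. Let $\CX_0\subseteq\CX$ be families in $\Lambda$ such that $N_jX=\Lambda$ for all $X\in\CX\setminus\CX_0$. Let $\rho$ be a representation of $\Lambda$ that kills $\Ann(\CX)$ and is homogeneous on $N_0,\dots,N_{j-1}$. Then $\norm{\rho(f)}\le\norm f_\CX$ for all $f\in\Ann(\CX_0)$.}
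\end{enumerate}

For $f$ as in $(\mathrm P_j)$, the compact set $\CS(f)$ misses $\CX_0$. Since a condition $n^{-1}g\in X$ is open in $X$, there is a finite set $E\subseteq N_j$ such that
\begin{equation}\label{eq:pieces}
\supp f\subseteq EX\qquad\text{for all }X\in\CS(f).
\end{equation}
So $f$ acts piecewise by elements of $\CC N_j$, with finitely many pieces.

\textbf{Step 2: descending through the solvable quotient.} In Section~\ref{sec:descent} we show that $(\mathrm P_{j-1})$ implies $(\mathrm P_j)$ for $j\ge2$. After shrinking $\CX$ to an orbit closure $\overline{X^\Lambda}$, homogeneity forces $XN_{j-1}$ to have only finitely many conjugates. Lemma~\ref{lem:PS} lets us pass to a subgroup of finite index that normalizes it, and Lemma~\ref{lem:normal} lets us pass to $XN_{j-1}$ itself.

\textbf{Step 3: the locally finite layer.} In Section~\ref{sec:base} we prove $(\mathrm P_1)$. Here the conjugacy class of $XN_0$ may be infinite, so we work with the subalgebra generated by $f$ and a finite extension of $N_0$. On the relevant orbit, $f$ turns out to be a finite matrix over a commutative group ring. Its characteristic polynomial controls $\rho(f)$.

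\section{Making the representation homogeneous}\label{sec:homogeneous}

The next argument is a discrete version of the methods of Sauvageot \cite{Sauvageot} and Gootman--Rosenberg \cite{GR}.

\begin{proposition}\label{prop:homogeneous}
Let $\Gamma$ be amenable, $M\normal\Gamma$, and let $\rho$ kill $\Ann(\CX)$. If $\rho\not\prec\pi_\CX$, then there are a subgroup $M\le H\le\Gamma$ and a representation $\rho'$ of $H$ such that
\begin{enumerate}
\item $\rho'$ kills $\Ann(\CX|_H)$, but $\rho'\not\prec\pi_{\CX|_H}$;
\item $\rho'$ is homogeneous on $M$, and on each of finitely many prescribed subgroups of $M$ on which $\rho$ is homogeneous.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\rho|_M=\int_U^\oplus\sigma_u\,d\mu(u)$ be the central decomposition, on $\int_U^\oplus\CH_u\,d\mu(u)$. After removing a null set, the $\sigma_u$ are pairwise disjoint factor representations \cite[8.4.1]{Dixmier}. The group $\Gamma$ normalizes the centre of $\rho(M)''$. It therefore acts non-singularly on $U$, and $\rho$ is given by a cocycle of unitaries $\CH_u\to\CH_{gu}$. As $\Gamma$ is countable, all identities can be assumed to hold everywhere on an invariant conull set.

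The stabilizer $\Gamma_u$ contains $M$ and has a representation $\rho_u$ on $\CH_u$ extending $\sigma_u$. Property (2) holds for almost every $\rho_u$. For $f\in\Ann(\CX)\cap\QQ\Gamma$, the operator $\rho(f)$ acts fibrewise over $\{u:\supp f\subseteq\Gamma_u\}$, so $\rho_u(f)=0$ for almost every such $u$. Annihilators of families are defined by linear equations with integer coefficients, and so are spanned by their rational elements. Thus almost every $\rho_u$ kills $\Ann(\CX|_{\Gamma_u})$. Suppose that $\rho_u\prec\pi_\CX|_{\Gamma_u}$ for almost every $u$. We show that $\rho\prec\pi_\CX$.

First, $\theta_u\coloneqq\Ind_{\Gamma_u}^\Gamma\rho_u\prec\pi_\CX$ for these $u$. Indeed, the vector state of a unit vector $\xi\in\CH_u$ extends to a state $\varphi$ of $\pi_\CX(C^*(\Gamma))$. Let $\zeta$ be its GNS vector. Under $M$, the vectors $\zeta$ and $g\zeta$ generate copies of subrepresentations of $\sigma_u$ and $\sigma_{gu}$. These are disjoint for $g\notin\Gamma_u$, so $\varphi$ vanishes off $\Gamma_u$. Hence $\varphi$ is the vector state of $\xi$ in $\theta_u$, and such vectors generate $\theta_u$.

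Second, $\rho\prec\int_U^\oplus\theta_u\,d\mu(u)$. The representation $\theta_u$ acts on $\bigoplus_{u'\in\Gamma u}\CH_{u'}$. Exchanging $u$ and $u'$ changes the measure on the orbit relation only within its class. It identifies the direct integral with $\int_U^\oplus\CH_{u'}\otimes\ell^2(\Gamma u')\,d\mu(u')$, where $\Gamma$ acts through $\rho$ on the first factor. For finite nonempty $\Phi\subseteq\Gamma$, define unit vectors $b_{u'}\in\ell^2(\Gamma u')$ by
\[
b_{u'}(u)^2\coloneqq|\{g\in\Phi:gu=u'\}|/|\Phi|,\qquad b_{u'}\ge0.
\]
Then $\norm{b_{hu'}-b_{u'}}^2\le|h\Phi\triangle\Phi|/|\Phi|$. Along a F{\o}lner sequence, the isometries $\xi\mapsto\xi\otimes b$ therefore intertwine asymptotically. This gives $\rho\prec\pi_\CX$, a contradiction.
\end{proof}

Suppose that Theorem~\ref{thm:groups} fails for a group as in \eqref{eq:series}. Apply Proposition~\ref{prop:homogeneous} successively to the terms of the chain, starting from $N_0$ and each time intersecting the chain with the new subgroup. The terms already treated lie in the next $M$, so they do not change. We obtain a counterexample that is homogeneous on every term. This completes Step 1.

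\section{Descending through the solvable quotient}\label{sec:descent}

\subsection{Subgroups of finite index}

Let $H\le\Lambda$ have finite index $p$. A transversal identifies $\CC\Lambda$ with a free right $\CC H$-module, so left multiplication gives an embedding $f\mapsto[f]\in M_p(\CC H)$. For a representation $\theta$ of $H$, the operator $(\Ind_H^\Lambda\theta)(f)$ is obtained by applying $\theta$ to the entries of $[f]$.

If $\CY$ is a family in $H$, the set $\CY^\Lambda$ of $\Lambda$-conjugates of its members is a family in $\Lambda$. Induction in stages gives $\norm f_{\CY^\Lambda}=\norm{(\Ind_H^\Lambda\pi_\CY)(f)}$. In particular,
\begin{equation}\label{eq:matrix}
f\in\Ann(\CY^\Lambda)\iff[f]\in M_p(\Ann(\CY)).
\end{equation}

\begin{proposition}\label{prop:finite}
Let $\rho$ kill $\Ann(\CY^\Lambda)$, and let $H_0$ be the normal core of $H$ in $\Lambda$. Let $\theta$ be the largest subrepresentation of $\eta\coloneqq\Ind_{H_0}^H(\rho|_{H_0})$ that kills $\Ann(\CY)$. Then $\rho\prec\Ind_H^\Lambda\theta$.
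\end{proposition}
\begin{proof}
Put $R\coloneqq\CC H_0$ and $n\coloneqq[\Lambda:H_0]$. Compatible transversals give embeddings
\[
\CC\Lambda\subseteq M_p(\CC H)\subseteq M_n(R).
\]
Under them $r\in R$ becomes $\hat r=\diag(g_1^{-1}rg_1,\dots,g_n^{-1}rg_n)$, for suitable $g_i\in\Lambda$. Applying $\rho$ entrywise to $M_n(R)$ restricts to applying $\eta$ entrywise to $M_p(\CC H)$.

Let $q$ be the projection onto the space of $\theta$. By Kaplansky's density theorem there are $e_k\in\Ann(\CY)$ such that the $\eta(e_k)$ are contractions converging strongly to $1-q$. Fix $f=f^*\in\CC\Lambda$ and put
\[
A_k\coloneqq[f](1-e_k)\in M_p(\CC H),\qquad
s\coloneqq\norm{(\Ind_H^\Lambda\theta)(f)},\qquad t\coloneqq\norm{\rho(f)}.
\]
The images of the $A_k$ are uniformly bounded and converge strongly to an operator of norm $s$. So the image under $\rho$ of any fixed twisted entry of $A_k\in M_n(R)$ converges boundedly and strongly to an operator of norm at most $s$.

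The identity of Lemma~\ref{lem:PS} for $A_k$ involves only $A_k$ and elements $\hat r$, so it holds in $M_p(\CC H)$. Modulo the ideal $M_p(\Ann(\CY))$ we may replace each factor $A_k$ by $[f]$, keeping the coefficients. By \eqref{eq:matrix},
\[
f^m+\sum\pm\,r_0^{(k)}fr_1^{(k)}\cdots fr_j^{(k)}\in\Ann(\CY^\Lambda).
\]
Apply $\rho$ and let $k\to\infty$. Since $\rho(f)$ is self-adjoint, we obtain $t^m\le C\sum_{j<m}t^js^{m-j}$, where $C$ and $m$ depend only on $n$. Hence $t\le C's$ with $C'$ independent of $f$. Applying this to $f^*f$ shows that $\rho$ is bounded for the seminorm of $\Ind_H^\Lambda\theta$, and bounded $^*$-homomorphisms of $C^*$-algebras are contractive.
\end{proof}

\subsection{Ideals that can be displaced}

In this subsection $M\le W\le N$ are normal subgroups of a group $\Lambda$, the quotient $N/M$ is abelian, and $[N:W]=\infty$. We say that a property holds for \emph{generic} $v\in N$ if it holds outside finitely many cosets of $W$. The first lemma is standard.

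\begin{lemma}\label{lem:incomparable}
If $\sigma$ is an irreducible representation of $N$, then every nonzero closed ideal of $\sigma(C^*(N))$ meets $\sigma(C^*(M))$ nontrivially.
\end{lemma}
\begin{proof}
Let $I\supseteq P\coloneqq\ker\sigma$ be a closed ideal with $I\cap C^*(M)\subseteq P$. The compact dual of $N/M$ acts on $C^*(N)$ with fixed algebra $C^*(M)$. For $a\in\bigcap_\gamma\gamma I$ we have $\int\gamma(a^*a)\,d\gamma\in I\cap C^*(M)\subseteq P$, so $a\in P$. Thus $\bigcap_\gamma\gamma I\subseteq P$.

Suppose that no $\gamma I$ is contained in $P$. For each $\gamma$ choose a positive $a\in\gamma I$ with $\norm{\sigma(a)}>1$. Then $(a-1)_+$ lies outside $P$, and lies in $\gamma'I$ for all $\gamma'$ near $\gamma$. By compactness, there are finitely many ideals not contained in $P$ whose product lies in $\bigcap_\gamma\gamma I$. This is impossible, as $P$ is prime.

So $\gamma I\subseteq P\subseteq I$ for some $\gamma$. Since $\gamma^{-1}$ is a limit of positive powers of $\gamma$, also $\gamma^{-1}I\subseteq I$. Hence $I=P$.
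\end{proof}

\begin{lemma}\label{lem:displace}
Let $\sigma$ be a representation of $N$ that is homogeneous on $M$, and let $r\in\CC N$. If $\sigma(rvr^*)=0$ for generic $v$, then $\sigma(r)=0$.
\end{lemma}
\begin{proof}
By disintegration we may assume that $\sigma$ is irreducible. We suppress $\sigma$ from the notation. If $r\neq0$, Lemma~\ref{lem:incomparable} gives $q\in\sigma(C^*(M))$ of norm one and a finite sum $q'=\sum_ia_ira_i'$, with $a_i,a_i'\in\CC N$, such that $\norm{q-q'}<1/4$. We have $q'vq'^*=0$ for generic $v$, and hence for all $v$ in some coset $Mv_0$. Therefore
\[
\norm{qb(v_0q^*v_0^{-1})}\le\tfrac9{16}\norm b\qquad\text{for all }b\in\sigma(C^*(M)).
\]
The algebra $\sigma(C^*(M))$ is separable and prime, so it has a faithful irreducible representation. By Kaplansky's density theorem, the supremum of the left-hand side over $\norm b\le1$ is then $\norm q\norm{v_0q^*v_0^{-1}}=1$, a contradiction.
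\end{proof}

We extend this from $\CC N$ to $\CC\Lambda$ by a minimal length argument in the style of \cite{Martindale}.

\begin{proposition}\label{prop:displace}
Let $\rho$ be a representation of $\Lambda$ that is homogeneous on $M$. Let $I\subseteq\CC\Lambda$ be an ideal such that, for each $f\in I$, we have $\rho(fvf^*)=0$ for generic $v$. Then $\rho(I)=0$.
\end{proposition}
\begin{proof}
Again we suppress $\rho$. Write elements of $\CC\Lambda$ as $f=\sum_gf_gg$, where $f_g\in\CC N$ and $g$ runs through a transversal of $N$ containing $1$. Suppose $\rho(I)\ne0$. Among all pairs of a central projection $e\in\rho(N)''$ and an element $f\in I$ with $ef\ne0$, choose one that minimizes the number of $g$ with $ef_g\ne0$.

Multiplying $f$ on the right by a group element, we may assume that $r\coloneqq f_1$ satisfies $er\neq0$. Let $c$ be the central support of $r$ in $\rho(N)''$. Minimality gives $e(1-c)f=0$, so we may assume $e\le c$. For $a\in\CC N$, the element $far-raf\in I$ has coefficient zero at $1$, and $e$ kills its coefficient at $g$ whenever $ef_g=0$. By minimality,
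\begin{equation}\label{eq:commute}
efar=eraf\qquad\text{for all }a\in\CC N.
\end{equation}
Let $v\in N$ satisfy $fvf^*=0$. For $a,b\in\CC N$, equation \eqref{eq:commute} and its adjoint give
\[
efa(rvr^*)b^*f^*e=era(fvf^*)b^*r^*e=0.
\]
Hence $efc_v=0$, where $c_v$ is the central support of $rvr^*$. Let $c'$ be the supremum of these projections $c_v$. Lemma~\ref{lem:displace}, applied to the subrepresentation of $\rho|_N$ on $1-c'$, shows that $c\le c'$. Thus $efc=0$.

Now \eqref{eq:commute} gives $eraf=0$ for all $a\in\CC N$. So $ef=cef=0$, a contradiction.
\end{proof}

\subsection{The induction step}

\begin{proposition}\label{prop:step}
For $j\ge2$, $(\mathrm P_{j-1})$ implies $(\mathrm P_j)$.
\end{proposition}
\begin{proof}
Fix the data of $(\mathrm P_j)$ and an element $f\in\Ann(\CX_0)$. Put $M\coloneqq N_{j-1}$, and choose $E$ as in \eqref{eq:pieces}.

\emph{Reductions.} Let $\Lambda'\coloneqq\langle M,E,\supp f\rangle$ and $N\coloneqq N_j\cap\Lambda'$. Then $N(X\cap\Lambda')=\Lambda'$ for all $X\in\CS(f)$. Since $\Lambda'/N$ is finitely generated, the members of $\CX|_{\Lambda'}$ that do not surject onto it form a family, and $f$ lies in the annihilator of that family. We may thus replace $\Lambda$ by $\Lambda'$, and assume that $\Lambda/M$ is finitely generated and that $\CX_0=\{X\in\CX:NX\ne\Lambda\}$.

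By disintegration, we may assume that $\rho$ is irreducible and $\rho(f)\neq0$. Apply Lemma~\ref{lem:minimal} with $K=\Lambda$ and $D=\CC\Lambda$, and replace $\CX$ by the resulting orbit closure of a subgroup $X$. As $\rho(f)\ne0$, we have $X\notin\CX_0$, that is, $NX=\Lambda$. It suffices to prove $\rho\prec\pi_\CX$.

\emph{Claim. The group $\Lambda_1\coloneqq XM$ is finitely generated modulo $M$, and is normal in a subgroup $\Lambda_2$ of finite index in $\Lambda$.}

If $N/M$ is finite, take $\Lambda_2=\Lambda_1$. Suppose that $N/M$ is abelian. The subgroup $Z\coloneqq(X\cap N)M$ is normalized by $X$ and by $N$, so it is normal in $\Lambda$. Let $W\le N$ be the preimage of the $\Lambda$-fixed points of $N/Z$. Then $\Lambda_2\coloneqq WX$ normalizes $\Lambda_1=ZX$. Call the fibres of $\Lambda/X\to\Lambda/\Lambda_2$ \emph{blocks}. The group $N/W$ permutes them simply transitively.

Choose $s_1,\dots,s_m\in X$ that generate $\Lambda$ modulo $N$. Let $C$ be the nonempty open set of members of $\CX$ that contain every $s_i$. If $v\in N$ and every $s_i$ fixes $vX$, then $v^{-1}s_ivs_i^{-1}\in X\cap N\le Z$, so $v\in W$. Thus all points of $\Lambda/X$ with stabilizer in $C$ lie in one block.

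Let $I$ be the annihilator of the complement in $\CX$ of the conjugates of $C$. By Lemma~\ref{lem:minimal}(2), $\rho(I)\ne0$. For $d\in I$, the compact set $\CS(d)$ is covered by finitely many conjugates of $C$. Hence $d$ vanishes outside finitely many blocks and takes values in finitely many blocks. So $dvd^*$ annihilates $\ell^2(\Lambda/X)$, and is killed by $\rho$, for all $v\in N$ outside finitely many cosets of $W$. Proposition~\ref{prop:displace} now forces $[\Lambda:\Lambda_2]=[N:W]<\infty$.

It follows that $\Lambda_2$ is generated modulo $M$ by finitely many elements $w_ix_i$, with $w_i\in W$ and $x_i\in X$. Let $H\le\Lambda_1$ be generated by $M$, the $x_k$ and the commutators $[w_i,x_k]$. Since $N/M$ is abelian, every $w_i$ normalizes $H$. Hence $H\normal\Lambda_2$, and $\Lambda_2/H$ is a finitely generated abelian group. So $\Lambda_1/H$ and $\Lambda_1/M$ are finitely generated, and the claim is proved.

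\emph{Conclusion.} Let $\CY$ be the closure of the set of $\Lambda_2$-conjugates of $X$. Its members lie in $\Lambda_1$, and $\CX=\CY^\Lambda$. By the claim,
\[
\CY_0\coloneqq\{Y\in\CY:YM\ne\Lambda_1\}
\]
is a family in $\Lambda_2$. Moreover, $X\notin\CY_0^\Lambda$. Indeed, if $g^{-1}Xg\in\CY$, then $g^{-1}\Lambda_1g\le\Lambda_1$, and equality holds because a positive power of $g$ normalizes $\Lambda_1$. Hence $\rho$ does not kill $\Ann(\CY_0^\Lambda)$.

Let $\theta$ be the representation of $\Lambda_2$ given by Proposition~\ref{prop:finite}, and put $\theta'\coloneqq\theta^{\Ann(\CY_0)}$. The restriction $\theta'|_M$ is a subrepresentation of a multiple of $\rho|_M$, so $\theta'$ is homogeneous on $N_0,\dots,N_{j-1}$. By the first part of Lemma~\ref{lem:normal}, $\theta'|_{\Lambda_1}$ is nondegenerate on $\Ann(\CY_0|_{\Lambda_1})$. Thus $(\mathrm P_{j-1})$ and \eqref{eq:ideal} give $\theta'|_{\Lambda_1}\prec\pi_\CY|_{\Lambda_1}$. The second part of Lemma~\ref{lem:normal} gives $\theta'\prec\pi_\CY$.

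For $d\in\Ann(\CY_0^\Lambda)$, the entries of $[d]$ lie in $\Ann(\CY_0)$. Consequently,
\[
\norm{\rho(d)}\le\norm{(\Ind_{\Lambda_2}^\Lambda\theta)(d)}
=\norm{(\Ind_{\Lambda_2}^\Lambda\theta')(d)}\le\norm d_\CX.
\]
Since $\rho$ is irreducible and nonzero on this ideal, \eqref{eq:ideal} gives $\rho\prec\pi_\CX$.
\end{proof}

\section{The locally finite layer}\label{sec:base}

It remains to prove $(\mathrm P_1)$. Fix its data and put $T\coloneqq N_0$. By homogeneity, $\rho(v)=\psi(v)1$ for $v\in T$, where $\psi$ is a $\Lambda$-invariant character. It suffices to consider a self-adjoint $f\in\Ann(\CX_0)$.

Put $F\coloneqq\supp f$, choose $E\subseteq N_1$ as in \eqref{eq:pieces}, and let $K\coloneqq\langle T,E\rangle$. Since $N_1/T$ is locally finite, $[K:T]<\infty$. Let $D$ be the $^*$-algebra generated by $K$ and $f$. By \eqref{eq:pieces}, for each $d\in D$ there is a finite set $E_d\subseteq K$ such that
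\begin{equation}\label{eq:moves}
d\delta_\omega\in\spn\{\delta_{n\omega}:n\in E_d\}\qquad\text{for all }X\in\CX,\ \omega\in\Lambda/X.
\end{equation}
Choose an irreducible representation of the $C^*$-algebra $\overline{\rho(D)}$ that preserves the norm of $\rho(f)$, and view it as a representation $\sigma$ of $D$. Lemma~\ref{lem:minimal} provides $X\in\CX$, with $K$-orbit closure $\CY$. Then $\sigma$ kills the annihilator in $D$ of $\ell^2(O)$, where $O\coloneqq KX/X$. Note that $O$ is a finite union of $T$-orbits.

\subsection{The pieces are periodic}

\begin{lemma}\label{lem:periodic}
For every $h\in\Lambda$, the set of points of $O$ fixed by $h$ is invariant under a subgroup of finite index in $T$.
\end{lemma}
\begin{proof}
Suppose that $h$ fixes $\omega\in O$, and let $T_\omega$ be the stabilizer of $\omega$ in $T$. For $v\in T$, the element $h$ fixes $v\omega$ exactly when $v$ lies in
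\[
W\coloneqq\{v\in T:v^{-1}hvh^{-1}\in T_\omega\}.
\]
This is a subgroup containing $T_\omega$, because $T$ is abelian and normal. It suffices to show that $W$ has finite index, so suppose that it does not.

Only finitely many subgroups occur as $Y\cap T$ for $Y\in\CY$. Hence
\[
C\coloneqq\{Y\in\CY:h\in Y,\ Y\cap T=T_\omega\}
\]
is open in $\CY$, and it is nonempty. In each $T$-orbit of $O$, the points with stabilizer in $C$ form at most one $W$-orbit. By Lemma~\ref{lem:minimal}(2), there is $d=d^*\in D$ with $\sigma(d)\ne0$ such that $\CS(d)\cap\CY$ is covered by $K$-conjugates of $C$. By compactness, the points $\omega'\in O$ with $d\delta_{\omega'}\neq0$ lie in finitely many sets $A_1,\dots,A_p$. Here each $A_a$ is an orbit of a subgroup $W_a\le T$ of infinite index, and $W_a$ contains the stabilizers in $T$ of the points of $A_a$.

Put $m\coloneqq p[K:T]$. We choose $v_1,\dots,v_m\in T$ successively so that
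\begin{equation}\label{eq:avoid}
v_kn_kv_{k-1}n_{k-1}\cdots v_{i+1}n_{i+1}\notin W_1\cup\dots\cup W_p
\end{equation}
for all $0\le i<k\le m$ and all $n_{i+1},\dots,n_k\in E_d$. At stage $k$, this excludes only finitely many cosets of subgroups of infinite index. These do not cover $T$, by Neumann's lemma \cite{Neumann}.

Suppose that $dv_md\cdots v_1d$ does not annihilate $\ell^2(O)$. By \eqref{eq:moves}, there are $n_i\in E_d$ and points $\omega_0,\dots,\omega_m\in\bigcup_aA_a$ with $\omega_i=v_in_i\omega_{i-1}$. By the pigeonhole principle, there are $i<k$ such that $\omega_i$ and $\omega_k$ lie in the same $A_a$ and $n_k\cdots n_{i+1}\in T$. The element in \eqref{eq:avoid} then belongs to $T$ and sends $\omega_i$ to $\omega_k$. It therefore lies in $W_a$, contrary to our choice.

Hence $\sigma(dv_md\cdots v_1d)=0$. The $\sigma(v_i)$ are nonzero scalars, so $\sigma(d)^{m+1}=0$. This contradicts the fact that $\sigma(d)$ is self-adjoint and nonzero.
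\end{proof}

\subsection{A characteristic polynomial}

\begin{proposition}\label{prop:base}
Statement $(\mathrm P_1)$ holds.
\end{proposition}
\begin{proof}
Let $R$ be a finite set that generates $K\cap X$ modulo $T\cap X$. By Lemma~\ref{lem:periodic}, there is a subgroup $T_0\le T$ of finite index that preserves the fixed set in $O$ of every element of $F^{-1}F\cup E^{-1}F\cup R$. Passing to its core, we may assume $T_0\normal K$.

Let $P_1\coloneqq T_0X/X$, and let $P_i=k_iP_1$, for $1\le i\le n$ and $k_i\in K$, be the $T_0$-orbits in $O$. The group $K\cap X$ fixes $P_1$ pointwise. Identify each $P_i$ with the abelian group $V\coloneqq T_0/(T_0\cap X)$ via $v\mapsto k_ivX$. Then $K$ acts on $\ell^2(O)=\ell^2(V)^n$ by monomial matrices with entries in $V$.

On each $P_i$, either $f$ vanishes identically, or every $g\in F$ acts as a single element of $E$. This follows from \eqref{eq:pieces} and the choice of $T_0$. Thus $f$ acts on $\ell^2(O)$ as a self-adjoint matrix $A\in M_n(\CC V)$, and $\norm A\le\norm f_\CX$.

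For $v\in T_0\cap X$, the element $\prod_i(1-k_ivk_i^{-1})$ annihilates $\ell^2(O)$. Applying $\sigma$ gives $\psi(v)=1$. So $\psi$ defines a character of $V$, and $\norm{\psi(A)}\le\norm A$.

Lift the characteristic polynomial of $A$ to a monic polynomial $q_0\in(\CC T_0)[z]$, and put
\[
q\coloneqq\prod_{k\in K/T_0}kq_0k^{-1}.
\]
The coefficients of $q$ are $K$-invariant, so they act on $\ell^2(V)^n$ as scalar matrices over $\CC V$. The image of $q$ in $(\CC V)[z]$ is a multiple of the characteristic polynomial of $A$. By the Cayley--Hamilton theorem, $q(f)\in D$ annihilates $\ell^2(O)$, and hence $\sigma(q(f))=0$.

Since $\psi$ is $K$-invariant, this says that $\sigma(f)$ is annihilated by a power of the characteristic polynomial of the Hermitian matrix $\psi(A)$. Therefore
\[
\norm{\rho(f)}=\norm{\sigma(f)}\le\norm{\psi(A)}\le\norm f_\CX.\qedhere
\]
\end{proof}

Propositions~\ref{prop:base} and~\ref{prop:step} give $(\mathrm P_\ell)$. Together with Step 1, this proves Theorem~\ref{thm:groups} and the Main Theorem.

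\begin{remark}\label{rem:limit}
The induction step does not apply to a general locally finite factor. For instance, the standard representation of a Houghton group is nonzero on the ideal of elements acting with finite rank, so there is no analogue of Proposition~\ref{prop:displace}. Section~\ref{sec:base} bypasses this for one such factor, using commutativity of the group below it. We do not know how to treat arbitrary chains of abelian and locally finite factors.
\end{remark}

\section{An example with isotropy of order two}\label{sec:example}

We finish by showing that amenability of $\grpd$ is needed in the Main Theorem, and likewise in the finite case of \cite[Theorem C]{GH}. The construction moves the non-amenability of the first example in \cite{MS} from the isotropy into the orbits. For this we use the principal version \cite{AFS} of the groupoids of Higson, Lafforgue and Skandalis \cite{HLS}.

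\begin{proposition}
There is a second countable ample groupoid whose isotropy groups have order at most two and for which $\Jalg$ is not dense in $J$.
\end{proposition}
\begin{proof}
Let $H\coloneqq\mathrm{SL}_3(\ZZ)$, let $\Omega_n$ be its reduction modulo $2^n$, and put $\partial\coloneqq\varprojlim\Omega_n$. Give $\Omega\coloneqq\partial\sqcup\bigsqcup_n\Omega_n$ the compact topology of a rooted tree with its boundary. The group $H$ acts on $\Omega$ by left translation, and freely on $\partial$. Let $\ZZ\cup\{\infty\}$ be the one-point compactification of $\ZZ$, and consider the compact space
\[
Y\coloneqq\bigl(\Omega\times\{0,1,\dots,\infty\}\bigr)\cup\bigl(\partial\times\{-1,-2,\dots\}\bigr).
\]
Let $\Gamma\coloneqq H\times\langle t\rangle$, with $t$ of order two, act on $Y$ through the action of $H$ on the first coordinate. For $y=(\omega,k)$, put $N_y\coloneqq H_\omega\times\langle t\rangle$ if $0\le k<\infty$, and $N_y\coloneqq H_\omega$ otherwise. These groups form an open normal subgroupoid of $\Gamma\ltimes Y$. The quotient $\grpd$ is ample, with isotropy of order at most two. It is covered by the compact open bisections $U_g$ coming from $g\in\Gamma$, and $g\mapsto\chi_{U_g}$ induces a homomorphism $C^*(\Gamma)\to C^*_{\mathrm{red}}(\grpd)$. The regular representation $\lambda_y$ acts on $\ell^2(\Gamma/N_y)$.

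Let $p\in C^*(H)$ be the Kazhdan projection, and let $a\in C^*_{\mathrm{red}}(\grpd)$ be the image of $p(1-t)/2$. Then $\lambda_y(a)=0$ if $0\le k<\infty$ or $\omega\in\partial$. The remaining units are the points $(\omega,\infty)$ with $\omega\in\Omega_n$. They form a set with empty interior, so $a\in J$. At each of them $\norm{\lambda_y(a)}=1$.

Now let $f\in\Jalg$, and write it as a finite sum $f=\sum_g\chi_{U_g}*f_g$ with $f_g\in C(Y)$. For $k<0$, the set $\partial\times\{k\}$ is open and invariant, and over it the $U_g$ are pairwise disjoint. Since $f$ is singular, every $f_g$ vanishes there. By continuity, every $f_g$ vanishes on $\partial\times\{\infty\}$. For $\omega\in\Omega_n$ we therefore have
\[
\norm{\lambda_{(\omega,\infty)}(f)}\le\sum_g\max_{\Omega_n\times\{\infty\}}|f_g|\longrightarrow0\qquad(n\to\infty).
\]
Hence $\norm{a-f}\ge1$.
\end{proof}

\end{document}
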